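\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd,cite}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\wbar}{{\overline{w}}}
\newcommand{\vC}{{\sf C}}
\newcommand{\vu}{{\sf u}}
\newcommand{\vv}{{\sf v}}
\newcommand{\supp}{{\rm supp}}

\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\title{Linear Size Optimal Constant-Weight and Constant-Composition
Codes, One Symbol at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chee, Dau, Ling and Ling showed that $q$-ary constant-composition and
constant-weight codes of weight $w$ and distance $2w-1$ attain the Johnson
bound at all large lengths $n$, provided in the constant-weight case that $w$
divides $(q-1)n$. Their proof builds quasicyclic codes from Golomb rulers,
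generalized difference triangle sets and a special kind of array.

This paper derives both theorems from one short counting lemma. A code is
filled in one symbol at a time, and room for each new symbol is made by moving
at most one old symbol. The argument uses no algebra and no outside result,
needs no divisibility condition, and works for all $n>((q-1)(w-1)+1)^2$.

A separate construction supplies quasicyclic optimal codes from lengths
$12w^2$ and $8w(w+q-1)$ onward, respectively.
\end{abstract}

\begin{IEEEkeywords}
constant-composition codes, constant-weight codes, exchange argument,
generalized Steiner systems, Johnson bound
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{O}{ver} a nonbinary alphabet, one may prescribe either the
number of nonzero entries in a codeword or the number of times each symbol
appears. The first choice gives constant-weight codes and the second gives
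constant-composition codes. Such codes are used, for example, in powerline
communication \cite{CCD} and in the design of DNA words \cite{King}. The basic
question for both classes is how large a code of given length and distance can
be.

Fix integers $q\geq 2$ and $w\geq 1$. The {\em support} $\supp(\vu)$ of a word
$\vu\in\bbZ_q^n$ is the set of positions at which it is nonzero, and its
{\em weight} is $|\supp(\vu)|$. The word has {\em composition}
$\wbar=\llbracket w_1,\ldots,w_{q-1}\rrbracket$ if it contains each nonzero
symbol $a$ exactly $w_a$ times. We always take
$w_1\geq\cdots\geq w_{q-1}\geq 1$ and $w=w_1+\cdots+w_{q-1}$. An
{\em $(n,d,w)_q$-code} is a set of words of weight $w$ in $\bbZ_q^n$ at
pairwise Hamming distance at least $d$. It is an {\em $(n,d,\wbar)_q$-code} if
all its words have composition $\wbar$. The largest sizes of such codes are
written $A_q(n,d,w)$ and $A_q(n,d,\wbar)$, and codes of these sizes are
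{\em optimal}.

This paper concerns the distance $d=2w-1$. Two words $\vu,\vv$ of weight $w$
are at distance
\[
2w-|\supp(\vu)\cap\supp(\vv)|-|\{x:\vu_x=\vv_x\neq 0\}|,
\]
and the last set is contained in the intersection of the supports. So the rows
of a matrix, all of weight $w$, are at pairwise distance at least $2w-1$
exactly when the following conditions from \cite{CDLL} hold.
\begin{itemize}
\item[(C1)] No pair of positions lies in the supports of two rows.
\item[(C2)] No nonzero symbol appears twice in a column.
\end{itemize}
By (C2), each nonzero symbol appears at most $n$ times in the whole matrix.
Counting first the symbol $1$, and then all nonzero symbols, gives the Johnson
bound for this distance.

\vskip 10pt
\begin{proposition}[Johnson Bound]
\label{johnson}
\begin{align*}
A_q(n,2w-1,\wbar)&\leq\lfloor n/w_1\rfloor,\\
A_q(n,2w-1,w)&\leq\lfloor (q-1)n/w\rfloor.
\end{align*}
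\end{proposition}

\subsection{Problem Status and Contribution}

Ternary codes of distance $2w-1$ were settled in \cite{SOB,OS}. For general
$q$, Chee, Dau, Ling and Ling \cite{CDLL} proved that the first bound is
attained for all large $n$, and that the second is attained for all large $n$
with $w\mid(q-1)n$. They translate (C1) and (C2) into congruence conditions on
base codewords, separately for the two classes, and encode these conditions in
arrays. The arrays come from generalized difference triangle sets, which in
turn come from Golomb rulers. Chee and Zhang \cite{CZ} later found the exact
length from which the first bound is always attained when $q\leq 4$ and, with
finitely many possible exceptions, when $3w_1\geq w$.

The constant-weight result can be reached in other ways. It is a special case
of a recent theorem of Wang, Li and Shi \cite{WLS}, which rests on Keevash's
decomposition theorem. Once the symbols are forgotten, it is also the statement
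that regular linear uniform hypergraphs exist for all large admissible orders.
This was proved by Bras-Amor\'os and Stokes \cite{BS}, and Austhof and English
\cite{AE} obtained a nearly regular version by a probabilistic argument. These
hypergraph results do not control compositions.

We give one short proof of the two main theorems of \cite{CDLL}, in the
following form. Throughout, put
\[
D=(q-1)(w-1)+1.
\]

\vskip 5pt
{\em Main Theorem 1:}
If $n>D^2$, then $A_q(n,2w-1,\wbar)=\lfloor n/w_1\rfloor$.
\vskip 10pt

{\em Main Theorem 2:}
If $n>D^2$, then $A_q(n,2w-1,w)=\lfloor (q-1)n/w\rfloor$.
\vskip 10pt

\noindent Main Theorem 2 does not assume $w\mid(q-1)n$. Apart from the explicit
threshold, this extension can also be read off from \cite{AE}.

The whole proof is in Sections \ref{sec:exchange} and \ref{sec:proofs}. It
shows that the count behind Proposition \ref{johnson} is the only obstruction:
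a symbol used fewer than $n$ times can be added to any unfinished codeword.
The device of rerouting a distant edge, so as to raise a degree without
creating a short cycle, goes back to the work of Erd\H{o}s and Sachs \cite{ES}
on regular graphs of large girth. Here it is applied to two entries carrying
the same symbol, which keeps compositions under control.

The codes obtained in this way need not be quasicyclic, as those of
\cite{CDLL} are. Section \ref{sec:bounds}, which is not used for the main
theorems, recovers that property and lowers the order of the thresholds in
\cite{CDLL}.

\section{An Exchange Lemma}
\label{sec:exchange}

\begin{definition}
A {\em partial code} is a matrix over $\bbZ_q$ with $n$ columns that satisfies
(C1) and (C2) and whose rows have weight at most $w$.
\end{definition}
\vskip 10pt

\begin{lemma}[Exchange]
\label{exchange}
Let $n>D^2$ and let $\vC$ be a partial code. Suppose that a row $\vu$ has
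weight less than $w$, and that a nonzero symbol $a$ appears fewer than $n$
times in $\vC$. Then there is a partial code in which this row has one more
$a$, and the compositions of the rows are otherwise the same as in $\vC$.
\end{lemma}

\begin{IEEEproof}
For a position $z$, let $\Gamma(z)$ be the union of $\{z\}$ and all supports
containing $z$. By (C2) there are at most $q-1$ such supports, so
$|\Gamma(z)|\leq D$.

Choose a column $x$ that contains no $a$. At most $q-2$ supports contain $x$,
so $|\Gamma(x)|\leq D-(w-1)$. Hence
\[
S=\Gamma(x)\cup\supp(\vu)
\]
has at most $D$ elements. As $n>D^2$, some position $y$ lies outside
$\bigcup_{z\in S}\Gamma(z)$. In other words,
\begin{equation}
\label{far}
y\notin S,\text{ and no support containing $y$ meets $S$.}
\end{equation}

{\em Write $a$ in position $y$ of $\vu$. If another row $\vv$ already has $a$
in position $y$, move that $a$ to position $x$ of $\vv$.}

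By (\ref{far}), the cells written to were zero, so the compositions change as
required. Columns $x$ and $y$ now contain at most one $a$ each, so (C2) holds.
For (C1), we list the pairs of positions that a support has gained, writing
$\supp$ for the old supports.
\begin{itemize}
\item Row $\vu$ gains the pairs $\{y,z\}$ with $z\in\supp(\vu)$. These were in
no support before, by (\ref{far}).
\item Row $\vv$, if there is one, gains the pairs $\{x,z\}$ with
$z\in\supp(\vv)\setminus\{y\}$. These were in no support before, since
(\ref{far}) gives $z\notin\Gamma(x)$.
\end{itemize}
The pairs of the first kind contain $y$ and those of the second kind do not.
So no pair is gained twice, and (C1) holds.
\end{IEEEproof}
\vskip 10pt

\begin{example}
Let $q=3$, $w=2$ and $n=10$. Take the nine cyclic shifts of $120000000$, each
followed by a zero, and a tenth row $\vu=0000000001$. The symbol $2$ is missing
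only from column $x=10$, where $\vu$ is already nonzero. With $y=1$, the
exchange is
\[
\begin{array}{lccc}
\vu: & 0000000001 & \longrightarrow & 2000000001\\
\vv: & 2000000010 & \longrightarrow & 0000000012
\end{array}
\]
and the result is an optimal $(10,3,\llbracket 1,1\rrbracket)_3$-code.
\end{example}

\section{Proofs of the Main Theorems}
\label{sec:proofs}

By Proposition \ref{johnson}, it suffices to construct codes of the stated
size $M$. In both cases we begin with the $M\times n$ zero matrix, which is a
partial code, and apply Lemma \ref{exchange} $Mw$ times.

\subsection{Proof of Main Theorem 1}

Let $M=\lfloor n/w_1\rfloor$. We never give a row more than $w_a$ copies of a
symbol $a$. If some row has fewer than $w_a$ copies of $a$, then its weight is
less than $w$, and $a$ appears fewer than $Mw_a\leq n$ times in the matrix.
Lemma \ref{exchange} adds an $a$ to that row. The process ends with $M$ rows of
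composition $\wbar$ satisfying (C1) and (C2). \hfill$\blacksquare$

\subsection{Proof of Main Theorem 2}

Let $M=\lfloor(q-1)n/w\rfloor$. If some row has weight less than $w$, then the
matrix has fewer than $Mw\leq(q-1)n$ nonzero entries, so some nonzero symbol
appears fewer than $n$ times. Lemma \ref{exchange} adds this symbol to that
row. The process ends with $M$ rows of weight $w$ satisfying (C1) and (C2).
\hfill$\blacksquare$

\section{Etzion's Problem}

In coding terms, a {\em generalized Steiner system} ${\rm GS}(1,w,n,k)$ is an
$(n,2w-1,w)_{k+1}$-code in which every nonzero symbol appears exactly once in
every position. Etzion \cite[Problem 7]{Etzion} asked whether one exists for
all large $n$ with $w\mid kn$. The affirmative answer of \cite{CDLL} follows at
once from Main Theorem 2.

\vskip 10pt
\begin{theorem}
A ${\rm GS}(1,w,n,k)$ exists whenever $w\mid kn$ and $n>(k(w-1)+1)^2$.
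\end{theorem}

\begin{IEEEproof}
Main Theorem 2 with $q=k+1$ gives a code with $kn$ nonzero entries in all. By
(C2), these account for each of the $kn$ pairs of a position and a nonzero
symbol exactly once.
\end{IEEEproof}

\section{Explicit Bounds}
\label{sec:bounds}

As in \cite{CDLL}, let $N_{\rm ccc}(\wbar)$ be the least length from which the
first Johnson bound is always attained. Let $N_{\rm cwc}(w)$ be the least
length from which the second is attained whenever $w\mid(q-1)n$. The proofs in
\cite{CDLL} give $N_{\rm ccc}(\wbar)\leq 4w_1(w-1)^2+1$ and
$N_{\rm cwc}(w)=O(w^3q^2)$. The main theorems bound both numbers by $D^2+1$.
This improves the second estimate, but is weaker than the first when $q^2$ is
large compared with $w_1$. We now improve the order of both.

In this section $w\geq 2$ and positions are indexed by $\bbZ_n$. A code is
{\em $\ell$-quasicyclic} if it is closed under the cyclic shift by $\ell$
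places. We keep from \cite{CDLL} the idea of shifting base codewords, but
write their supports down directly. The formula is the Sidon set of Erd\H{o}s
and Tur\'an \cite{ET} with its two digits interchanged, so that the residues of
its elements are known. Golomb rulers with a residue condition of this kind
were studied by Buratti and Stinson \cite{BuS}. We also use Bertrand's
postulate: for every integer $m\geq 2$ there is a prime $p$ with $m<p<2m$.

\vskip 10pt
\begin{lemma}
\label{ruler}
Let $p$ be an odd prime, and let $L\geq 2w$ and $n\geq 2Lp$ be integers. Define
\begin{align*}
s_i&=i+L\,(i^2\bmod p), && 0\leq i<p,\\
B_r&=\{s_i: rw\leq i<(r+1)w\}, && 0\leq r<\lfloor p/w\rfloor.
\end{align*}
Then each $B_r$ has $w$ elements in $\bbZ_n$, and two translates $B_r+t$ and
$B_{r'}+t'$ in $\bbZ_n$ with $(r,t)\neq(r',t')$ share at most one element.
\end{lemma}

\begin{IEEEproof}
If $0<|i-j|<w$, then $s_i-s_j\equiv i-j\not\equiv 0\pmod L$ and
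$|s_i-s_j|<Lp\leq n/2$. This proves the first claim.

Suppose that the translates share two elements $s_i+t=s_{i'}+t'$ and
$s_j+t=s_{j'}+t'$, with $i\neq j$. Then $s_i-s_j=s_{i'}-s_{j'}$ in $\bbZ_n$,
and by the estimate above also in $\bbZ$. Reducing modulo $L$ gives
$i-j=i'-j'$, since both sides are less than $w$ in absolute value. It follows
that $i^2-j^2\equiv i'^2-j'^2\pmod p$, and cancelling $i-j$ gives
$i+j\equiv i'+j'\pmod p$. Thus $2i\equiv 2i'\pmod p$, so $i=i'$, and
$(r,t)=(r',t')$.
\end{IEEEproof}

\subsection{Bounds on $N_{\rm ccc}(\wbar)$}

\begin{theorem}
\label{ccc}
$N_{\rm ccc}(\wbar)\leq 12w^2$. If $n\geq 12w^2$ and $w_1\mid n$, then an
optimal $(n,2w-1,\wbar)_q$-code can be chosen $w_1$-quasicyclic.
\end{theorem}

\begin{IEEEproof}
Choose a prime $p$ with $w<p<2w$, and a multiple $L$ of $w_1$ with
$2w\leq L<3w$. Then $2Lp$ is a multiple of $w_1$ below $12w^2$. Since zero
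columns may be appended to a code, it suffices to treat lengths $n\geq 2Lp$
with $w_1\mid n$.

Write $w_1$ ones, then $w_2$ twos, and so on, in positions
$s_0,\ldots,s_{w-1}$, and take the $n/w_1$ shifts of this word by multiples of
$w_1$. Lemma \ref{ruler} gives (C1). As $s_i\equiv i\pmod{w_1}$ and
$w_a\leq w_1$, the copies of a symbol $a$ in the word lie in different residue
classes modulo $w_1$. This gives (C2).
\end{IEEEproof}
\vskip 10pt

For $q\geq 3$ it is known that $N_{\rm ccc}(\wbar)\geq w^2-w_1(w-1)$
\cite{CDLL,CZ}. So Theorem \ref{ccc} is within a factor of $24$ of the truth
whenever $w_1\leq w/2$.

\subsection{Bounds on $N_{\rm cwc}(w)$}

\begin{theorem}
\label{cwc}
If $w\mid(q-1)n$ and $n\geq 8w(w+q-1)$, then there is a
$\gcd(n,w)$-quasicyclic $(n,2w-1,w)_q$-code of size $(q-1)n/w$. In particular,
$N_{\rm cwc}(w)\leq 8w(w+q-1)$.
\end{theorem}

\begin{IEEEproof}
Put $k=q-1$ and $\ell=\gcd(n,w)$, so that $w\mid k\ell$. Apply Lemma
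\ref{ruler} with $L=2w$ and a prime $p$ with $w+k<p<2(w+k)$. Sort the
translates $B_r+t$ into classes according to $r$ and $t\bmod\ell$. There are
$\lfloor p/w\rfloor\ell\geq k\ell/w$ classes, each with $n/\ell$ members. Since
$s_i\equiv i\pmod\ell$, each $B_r$ has $w/\ell$ elements in every residue class
modulo $\ell$. Hence each class of translates covers every position exactly
$w/\ell$ times.

Take any $k\ell/w$ classes. They consist of $kn/w$ supports that satisfy (C1)
and cover every position exactly $k$ times. At each of the positions
$0,\ldots,\ell-1$, give the symbols $1,\ldots,k$ bijectively to the supports
containing it. Carry this assignment to the other positions by shifting by
multiples of $\ell$. The resulting code satisfies (C2) and is
$\ell$-quasicyclic.
\end{IEEEproof}
\vskip 10pt

For $k=q-1\geq 2$, the order of this threshold cannot be lowered. In a code of
size $kn/w$, every position lies in exactly $k$ supports. The supports through
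one position show that $n\geq k(w-1)+1>kw/2$, which is Etzion's bound
\cite{Etzion}. One support meets $w(k-1)$ others, so $kn/w>w(k-1)$ and
$n>w^2/2$. Averaging the two inequalities gives $n>w(w+q-1)/4$.

\section{Conclusion}

Both main theorems of Chee, Dau, Ling and Ling follow from a single exchange
lemma, which adds a symbol to a partial code whenever the Johnson count leaves
room for it. A separate direct construction gives quasicyclic optimal codes,
with thresholds of the right order for nonbinary constant-weight codes and for
compositions with $w_1\leq w/2$. The exact thresholds are not determined here.

\end{document}
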